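\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\Leb}{Leb}

\title{Invisibility via polynomially many mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

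\begin{abstract}
Burdzy and Kulczycki showed that finitely many mirror segments can intercept
nearly all light rays crossing the unit disc and release nearly all of them in
the original direction, with a small shift. We reach accuracy $\eps$ with
$\eps^{-2+o(1)}$ disjoint segments and prove that at least $4\pi/\eps-1$ are
needed. Our segments lie within $\eps$ of the unit circle, they meet every line
passing within $1-\eps$ of the center, and the error estimate holds in every
direction.

We also give two other constructions. In one, most rays are reflected exactly
twice, which is the minimum. In the other, the total length of the mirrors is at
most $8\pi$ for every $\eps$, which is asymptotically optimal up to a factor
of~$4$.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{intro}

We will study the cost of making a system of mirrors both opaque and nearly
invisible. Burdzy and Kulczycki \cite{BK} found a finite union of segments which
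casts almost the same shadow as the unit disc and yet, when the segments reflect
light, returns most rays to their initial direction and almost to their initial
line. Their proof starts from Falconer's digital sundial \cite{Fal} and involves
passages to the limit. It gives no bound on the number of mirrors, on their total
length, or on the number of reflections. We will estimate each of these three
quantities from above and from below.

Related work on invisibility in billiards is mostly concerned with exact
invisibility in a few directions \cite{PR1,P18}, or with lower bounds for the
visibility of a body in terms of its volume \cite{P17,PR2}. Those bounds say
nothing about segments, and we know of no earlier quantitative form of the
theorem of \cite{BK}. Our main construction does not use small projections. It
is based on a channel which sorts rays by the sign of their initial slope. Its
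closest relatives are two retroreflectors: Plakhov's notched angle \cite{P11},
which also has a staircase profile, and the tube of \cite{BKMP}, which is also
analyzed by means of circle rotations.

Here is the notation for the statements. We identify $\R^2$ with $\C$, and write
$D$ for the closed unit disc and $\Leb$ for length. The pair $(\theta,r)$, with
$\theta\in\R/2\pi\Z$ and $r\in\R$, stands for the directed line
$t\mapsto(t+ir)e^{i\theta}$. The measure $\Lambda=d\theta\,dr$ is invariant
under isometries of the plane, and the lines meeting a segment of length $a$ have
measure $4a$. The set $\calV=\{|r|\le1\}$ of lines meeting $D$ has measure $4\pi$.

Let $F\subset D$ be a finite union of closed segments, called \emph{mirrors}.
Light moves at unit speed and is reflected specularly on both sides of a mirror.
A ray coming from infinity will be named after the line along which it arrives.
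It is \emph{regular} if it avoids endpoints and intersection points of mirrors
and is reflected finitely often. A regular ray $(\theta,r)$ escapes along a
directed line, denoted $\calT_F(\theta,r)$. We call the ray
\emph{$\eps$-transmitted} if it is regular and
\[
\calT_F(\theta,r)=(\theta,r')\quad\text{with}\quad |r-r'|\le\eps .
\]
We call $F$ \emph{$\eps$-invisible} if all rays in $\calV$, except for a set of
measure at most $\eps$, hit $F$ and are $\eps$-transmitted. In this language,
\cite[Thm.~1.1]{BK} says that $\eps$-invisible sets exist for every $\eps>0$.

Our main result is the following.

\begin{theorem}[Few mirrors]\label{few}
For every sufficiently small $\eps>0$ there is a set
$F\subset\{1-\eps<|z|<1\}$ which consists of at most
\[
\eps^{-2}\exp\Big(9\sqrt{\log(1/\eps)\log\log(1/\eps)}\Big)
\]
pairwise disjoint segments and has the following properties.
\begin{enumerate}[(i)]
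\item Every line at distance at most $1-\eps$ from the origin intersects $F$.
\item For every $\theta$,
\[
\Leb\{r\in[-1,1]:\ (\theta,r)\text{ is not $\eps$-transmitted}\}\le\eps .
\]
\end{enumerate}
In particular, $F$ is $6\pi\eps$-invisible.
\end{theorem}

The next theorem limits what any construction can achieve.

\begin{theorem}[Lower bounds]\label{lower}
Let $F\subset D$ be a union of $n$ segments, and let $\beta$ be the measure of
the set of rays which do not escape in their initial direction.
\begin{enumerate}[(i)]
\item Every mirror has length at most $\beta/4$. Hence the lines meeting $F$
have measure at most $n\beta$.
\item If $F$ is $\eps$-invisible then $n\ge4\pi/\eps-1$ and
$\Leb(F)\ge2\pi-\eps/2$.
\item The rays which hit $F$ and escape along their initial directed line form
a set of measure zero.
\end{enumerate}
\end{theorem}

A single mirror gives equality in (i). Part (iii) answers Problem 1.2 of
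\cite{BK} in the negative. It is the elementary case of flat mirrors in Plakhov's
invisibility conjecture \cite[Conj.~8.2]{Pbook}, and we include it for
completeness.

Let $n(\eps)$ be the least number of segments in an $\eps$-invisible set. The two
theorems show that $n(\eps)$ grows polynomially:
\[
4\pi\eps^{-1}-1\le n(\eps)\le\eps^{-2+o(1)} .
\]
We have not been able to close the gap between the exponents. Remark
\ref{optimal} shows that the power in our key estimate is optimal for channels of
the kind that we use.

\begin{problem}
Does $\log n(\eps)/\log(1/\eps)$ converge as $\eps\to0$, and to which number in
$[1,2]$?
\end{problem}

For the other two quantities we know more. One reflection always changes the
direction of a regular ray, so the number two in the next theorem is the least
possible.

\begin{theorem}[Two reflections]\label{two}
For every $\eps\in(0,1)$ there is a finite union $F\subset\{1-\eps<|z|<1\}$ of
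pairwise disjoint segments such that all rays in $\calV$, except for a set of
measure at most $\eps$, are reflected exactly twice and are $\eps$-transmitted.
\end{theorem}

\begin{theorem}[Bounded length]\label{short}
For every $\eps>0$ there is an $\eps$-invisible set which consists of pairwise
disjoint segments of total length at most $8\pi$.
\end{theorem}

By Theorem \ref{lower} (ii), $8\pi$ cannot be replaced by a number smaller than
$2\pi$. The sets in Theorems \ref{few}, \ref{two} and \ref{short} are different;
we do not claim that one set has all these properties.

Section \ref{blocks} describes the sorting channels, which we call blocks. In
Section \ref{necklace} we arrange them around the circle and examine the shadow.
Section \ref{rays} follows the light through this arrangement and completes the
proof of Theorem \ref{few}. Theorem \ref{lower} is proved in Section
\ref{obstr}, and Theorems \ref{two} and \ref{short} in Section \ref{stairs}.

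\section{Sorting blocks}\label{blocks}

In this section all mirrors are horizontal, and rays move to the right in the
strip $0\le y\le1$ with slopes $\pm s$, where $s>0$. The \emph{state} of a ray at
a given abscissa is the pair $(y,\sigma)$, where $y$ is its height and
$\sigma=\pm1$ is the sign of its slope. The states carry Lebesgue measure, of
total mass $2$. We ignore the finitely many states whose rays meet endpoints of
mirrors. The passage from one abscissa to another is then a bijection which is
isometric on each of finitely many intervals. In particular, it preserves measure.

We want most rays to leave with the sign with which they entered. To this end we
will lead them into narrow lanes, in such a way that most lanes receive rays of
only one initial sign.

\begin{definition}\label{block}
Let $B\ge2$ and $J\ge1$ be integers, and put
\[
m=B^J,\qquad L=2JB,\qquad G=1+4\log B,\qquad \kappa=8B(G/B)^J .
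\]
Let $t_{j,i}$, for $1\le j\le J$ and $1\le i\le B-1$, be independent and uniform
on $(0,1)$. Let $x_{j,i}$ be their partial sums in the lexicographic order of
$(j,i)$, so that $0<x_{j,i}<L/2$. For $y\in\{1/m,\dots,(m-1)/m\}$ put
$x(y)=x_{j,i}$, where $j$ is the position and $i$ is the value of the last
nonzero digit of $y$ in base $B$. Put $x(0)=x(1)=0$, and
\[
H=\bigcup_{y\in\{0,1/m,\dots,1\}}[x(y),2L-x(y)]\times\{y\},
\qquad S=H\cup\big(H+(2L,0)\big).
\]
The random set $S\subset[0,4L]\times[0,1]$ will be called a \emph{block}.
\end{definition}

A block consists of $2m$ disjoint mirrors, two of which are the \emph{walls}
$[0,4L]\times\{0\}$ and $[0,4L]\times\{1\}$. It is symmetric about the line
$x=2L$, and it contains $[L/2,3L/2]\times\{k/m\}$ for $0\le k\le m$.

The mirrors present at an abscissa $x\in[0,L]$ divide the strip into
\emph{lanes}. As $x$ grows, the lanes are subdivided in $J$ rounds. In round $j$,
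every lane of width $B^{1-j}$ is cut into $B$ equal lanes, which are split off
one at a time from the bottom. The \emph{color} of a state is the sign that its
ray had at $x=0$. A lane is \emph{mixed} if it contains states of both colors.

\begin{lemma}\label{mixed}
For every $s>0$, the expected number of mixed lanes at $x=L$ is at most
$(1+2B/s)G^J$.
\end{lemma}

\begin{proof}
The map $(y,\sigma)\mapsto\sigma(y-a)$ identifies the states of a lane
$a<y<a+w$ with the circle $\R/2w\Z$. When $x$ increases by $t$ and the lane is
not cut, the states are rotated by $st$. Call a point of the circle at which the
color changes a \emph{jump}. The number of jumps in a lane is even, is not
affected by rotations, and is at least $2$ if the lane is mixed.

Suppose that a lane with $b$ jumps is cut at height $a+\delta$. The circle of the
lower lane is the arc $(-\delta,\delta)$ with its ends joined. The circle of the
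upper lane is the arc $(\delta,2w-\delta)$ with its ends joined. If an open arc
contains $b'$ jumps, joining its ends gives $b'$ or $b'+1$ jumps, whichever is
even. Therefore:
\begin{enumerate}[(a)]
\item the two new lanes together have at most $b+2$ jumps;
\item the upper lane has at most $b$ jumps;
\item the lower lane has at most twice as many jumps as the arc
$(-\delta,\delta)$.
\end{enumerate}
Let $Z_j$ be the total number of jumps after round $j$. We have $Z_0=2$, and the
first $j$ rounds involve $B^j-1$ cuts. So (a) gives
\begin{equation}\label{trivial}
Z_j\le2B^j .
\end{equation}

Now assume that $s\ge2B^{1-j}$. Put $\delta=B^{-j}$ and consider a lane which has
$b$ jumps at the start of round $j$. Before the $i$-th cut, its remaining upper
part has width $k\delta$, where $k=B-i+1$, and at most $b$ jumps, by (b).
Condition on the variables preceding $t_{j,i}$. The circle of this part has
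length $2k\delta\le s$, and it is rotated by $st_{j,i}$ before the cut. Thus each
jump lands in $(-\delta,\delta)$ with probability at most
\[
\Big\lceil\frac{s}{2k\delta}\Big\rceil\frac{2\delta}{s}\le\frac2k .
\]
By (c), the lane that is split off has at most $4b/k$ jumps on average. The lane
left at the top at the end of the round has at most $b$ jumps. Since
$1+\sum_{k=2}^B4/k\le G$, we obtain
\begin{equation}\label{growth}
\E Z_j\le G\,\E Z_{j-1}\qquad\text{if }s\ge2B^{1-j}.
\end{equation}

Let $j_0$ be the least integer $j\ge0$ with $s\ge2B^{-j}$. Then
$B^{j_0}\le1+2B/s$. We use \eqref{trivial} for $j=\min(j_0,J)$ and \eqref{growth}
for the later rounds, and get $\E Z_J\le2(1+2B/s)G^J$. At most $Z_J/2$ lanes are
mixed at $x=L$.
\end{proof}

Let $e(s)\in[0,2]$ be the measure of the set of states at $x=0$ whose rays have
the opposite sign at $x=4L$. Put $e(0)=0$.

\begin{proposition}\label{error}
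For every $s>0$ we have $\E\,e(s)\le\kappa(1+1/s)$.
\end{proposition}

\begin{proof}
Let $y(x)$, $0\le x\le2L$, be a ray whose lane at $x=L$ is not mixed. The set $H$
is symmetric about $x=L$, so $\tilde y(x)=y(2L-x)$ is also a ray. The two rays
are in the same lane at $x=L$, and hence have the same initial sign. But the
initial sign of $\tilde y$ is opposite to the final sign of $y$. So the passage
through $H$ reverses the sign of $y$.

Each lane at $x=L$ carries measure $2/m$. If $X$ lanes are mixed, then $H$
reverses the sign of all states outside a set of measure $2X/m$. The second copy
of $H$ does the same, and the passage through the first copy preserves measure.
Hence $e(s)\le4X/m$. By Lemma \ref{mixed},
\[
\E\,e(s)\le4(1+2B/s)(G/B)^J\le\kappa(1+1/s).\qedhere
\]
\end{proof}

To treat all directions at once we will need a crude continuity estimate.

\begin{lemma}\label{lip}
For every block and all $s,s'\ge0$ we have $|e(s)-e(s')|\le64mL|s-s'|$.
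\end{lemma}

\begin{proof}
We may assume that $s>0$. Put $d=4L|s-s'|$. Call an initial state safe if its ray
$y$, with slopes $\pm s$, satisfies $|y(a)-b|>d$ for each of the $4m$ endpoints
$(a,b)$ of mirrors. By preservation of measure, the other states have measure at
most $4m\cdot4d=64mL|s-s'|$.

Fix a safe state and let the slope move from $s$ to $s'$. The sequence of mirrors
hit by the ray can change only when the ray passes through an endpoint. Until
this happens, $y(a)$ is a Lipschitz function of the slope with constant
$a\le4L$, as one sees by unfolding the reflections. So $y(a)$ moves by at most
$d$, and no endpoint is reached. The number of reflections is therefore the same
for $s$ and $s'$.
\end{proof}

\begin{remark}\label{optimal}
The parameters chosen below give $L=m^{o(1)}$ and $\kappa=m^{-1+o(1)}$. The power
$-1$ cannot be improved with mirrors of comparable lengths. Indeed, take any $n$
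horizontal mirrors of length at least $L$ in $[0,4L]\times[0,1]$, including the
two walls. Their heights cut $[0,1]$ into fewer than $n$ gaps, of widths $g_i$.
Suppose that $g_i>8Ls$, and follow the rays of color $+$ through the upper half
of this gap. A ray crossing the middle line of the gap hits no mirror, so measure
$4Ls$ enters through that line and none leaves. Measure $g_i/2$ enters from the
left, and at most $3Ls$ leaves through the top. Thus at least $g_i/2+Ls$ leaves
on the right, and at most $g_i/2$ of it has sign $+$. Hence
$e(s)\ge Ls\,\#\{i:g_i>8Ls\}$, and
\[
\int_0^1e(s)\,ds\ge\sum_i\frac{g_i^2}{128L}\ge\frac1{128Ln}.
\]
\end{remark}

\section{The necklace}\label{necklace}

In this section and the next one, $\eps$ is sufficiently small and
$\lambda=\log(1/\eps)$. Let $B=\lceil\exp\sqrt{\lambda\log\lambda}\,\rceil$, and
let $J$ be the least integer for which
\begin{equation}\label{kappa}
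\kappa=8B(G/B)^J\le\eps/\lambda^2 .
\end{equation}
Let $K$ be the least odd integer with $K\ge2000L/\eps$. We have $G\le\lambda$ and
$J\le2\sqrt{\lambda/\log\lambda}$, so $G^J\le B^2$. The minimality of $J$ gives
$m\le8B^2G^J\lambda^2/\eps$. Together with \eqref{kappa}, this yields
\begin{equation}\label{sizes}
B/\eps\le m\le B^5/\eps,\qquad B\le L\le B^2,\qquad K\le B^3/\eps .
\end{equation}

Let $P$ be a regular $K$-gon with center $0$ and inradius $1-\eps/2$. Denote the
outer normals of its sides by $e^{i\theta_k}$, $1\le k\le K$. Since $K$ is odd,
the angles $\theta_k$ taken modulo $\pi$ are distinct and equally spaced, with
spacing $\pi/K$.

Put $\eta=\eps^2/K$. Remove a piece of length $\eta$ from both ends of the $k$-th
side, and call the remaining closed segment $I_k$. Its length is
$h=(1+o(1))2\pi/K$. Put
\[
W=4Lh=(1+o(1))\pi\eps/250\le\eps/70 .
\]
Let $R_k$ be the closed rectangle with base $I_k$ and height $W$, erected outside
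$P$. These rectangles are disjoint. In each $R_k$ we place a block scaled by $h$,
with its walls on the long sides of $R_k$. The blocks will be selected in Lemma
\ref{choice}.

At every vertex of $P$ we add one more mirror, called a \emph{cap}. It has length
$10\eta$ and is perpendicular to the radius ending at the vertex. Its midpoint
lies on that radius, at distance $\eta$ from the vertex. The caps are disjoint,
and they lie in the interior of $P$ because $5\tan(\pi/K)<1$.

Let $F$ be the union of the blocks and the caps. It lies in $\{1-\eps<|z|<1\}$.
By \eqref{sizes}, it consists of
\[
(2m+1)K\le3B^8\eps^{-2}\le\eps^{-2}\exp\big(9\sqrt{\lambda\log\lambda}\big)
\]
disjoint segments, as required.

Let $\Omega$ be the convex hull of the rectangles. The outer corners of the
rectangles lie on one circle, so $\partial\Omega$ consists of their outer ends
and of $K$ segments joining these ends. We call the latter \emph{mouths}. A mouth
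has length at most $2\pi W/K+2\eta$. The set $\Omega$ is made of $P$, the
rectangles, and $K$ thin \emph{slits}. Each slit is bounded by a mouth, two
walls, and the part of $\partial P$ within distance $\eta$ of a vertex.

\subsection{The shadow}

\begin{proof}[Proof of Theorem \ref{few} (i)]
Suppose that a line $\ell$ meets the interior of $P$ and misses $F$. It crosses
$\partial P$ at two points. If one of them is at distance less than $\eta$ from a
vertex, then $\ell$ enters a slit there and must leave it through the mouth. So
the angle between $\ell$ and the radius through this vertex is
$O(1/K+\eta/W)=o(1)$. Then $\ell$ hits the cap, a contradiction.

Hence $\ell$ crosses $I_j$ and $I_k$ for some $j\ne k$. In both $R_j$ and $R_k$
it runs for a distance at least $Lh$ between two mirrors which are $h/m$ apart.
So it makes an angle at most $1/(mL)$ with both normals, and $\pi/K\le2/(mL)$.
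This gives $m\le1300/\eps$, contrary to \eqref{sizes}.
\end{proof}

\section{Light rays in the necklace}\label{rays}

Let $e_k$ be the function $e$ of the $k$-th block, and put
\[
f_k(\alpha)=|\cos\alpha|\,e_k(|\tan\alpha|),
\]
with $f_k(\alpha)=0$ if $\cos\alpha=0$. A ray which enters $R_k$ through one end
leaves through the other end. Among the lines with direction $\theta$ along which
a ray can enter in this way, those for which it leaves in another direction
occupy a set of values of $r$ of measure at most $hf_k(\theta-\theta_k)$. By the
symmetry of the block, this holds for either end.

\begin{lemma}\label{choice}
The blocks can be chosen so that, for every $\theta$,
\[
h\sum_{k=1}^Kf_k(\theta-\theta_k)\le W/4+30\eps^2 .
\]
\end{lemma}

\begin{proof}
Take $K$ independent random blocks. Fix $\theta$ and let
$X_k=f_k(\theta-\theta_k)\in[0,2]$. Proposition \ref{error} gives
$\E X_k\le2\kappa/|\sin(\theta-\theta_k)|$. Modulo $\pi$, the angles
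$\theta-\theta_k$ have spacing $\pi/K$. We use the bound $X_k\le2$ for the two of
them which are nearest to $0$, and obtain
\[
\sum_k\E X_k\le4+2\sum_{j=1}^K\frac{\kappa K}{j}\le4+2\kappa K(1+\log K)\le L/4 .
\]
The last step holds because $\kappa K=O(L/\lambda^2)$ and $\log K=O(\lambda)$.
Since $\exp(x/2)\le1+x$ on $[0,2]$, independence and Markov's inequality give
\[
\mathbb P\Big(\sum_kX_k>L\Big)\le\exp(-L/2)\prod_k(1+\E X_k)\le\exp(-L/4).
\]
We have $L/\lambda\to\infty$ as $\eps\to0$. So there is a choice of blocks with
$\sum_kf_k(\theta-\theta_k)\le L$ for each of $\lceil2\pi\eps^{-10}\rceil$
equally spaced directions $\theta$.

We claim that $|f_k(\alpha)-f_k(\alpha')|\le4\eps^2$ whenever
$|\alpha-\alpha'|\le\eps^{10}$. This is clear if $|\cos\alpha|$ and
$|\cos\alpha'|$ are both at most $2\eps^2$. Otherwise $|\cos|\ge\eps^2$ between
$\alpha$ and $\alpha'$, so the tangents differ by at most $\eps^6$. As
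$mL\le\eps^{-2}$, Lemma \ref{lip} bounds the difference by $2\eps^{10}+64\eps^4$.
This proves the claim. For every $\theta$ we now have
\[
h\sum_kf_k(\theta-\theta_k)\le hL+4\eps^2hK\le W/4+30\eps^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{few} (ii)]
Fix $\theta$. Rays which miss $\Omega$ are $\eps$-transmitted. We follow the
other rays, and discard a ray at the first moment when it
\begin{enumerate}[(a)]
\item enters $\Omega$ through a mouth;
\item leaves a rectangle in a direction different from $\theta$;
\item hits a cap, or reaches $\partial P$ from the inside within distance $\eta$
of a vertex.
\end{enumerate}
We also discard the finitely many rays which meet an endpoint before this. A
surviving ray crosses one rectangle inwards, crosses $P$ along a straight line,
crosses a second rectangle outwards, and leaves the convex set $\Omega$ for good.
Its final direction is $\theta$. Each rectangle changes its coordinate $r$ by at
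most $W+h$, so the ray is $\eps$-transmitted.

For the rays which reach $P$ without being discarded, the map from the initial
value of $r$ to its value in $P$ is injective and piecewise isometric. So the
loss at each stage can be measured at the place where it occurs. The loss in (a)
is at most $2\pi W+2K\eta$, and the loss in (c) is at most $12K\eta$. Rays with
direction $\theta$ can enter a given rectangle through only one of its ends, so
the total loss in (b) is bounded by Lemma \ref{choice}. The sum is at most
$7W+44\eps^2<\eps$.
\end{proof}

\section{Lower bounds}\label{obstr}

\subsection{Invariance of the measure}

We will use the following standard facts, valid for any finite union of segments
$F\subset D$. See \cite[Thm.~3.1]{T} or \cite[Lemma 2.35]{CM} for the invariance
of the measure, and \cite[Prop.~2.1]{ABS} for the recurrence argument showing
that almost all rays escape.
\begin{enumerate}
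\item[(I1)] Almost every ray is regular. Up to null sets, $\calT_F$ is a
bijection of $\calV$ which preserves $\Lambda$.
\item[(I2)] Let $Q$ be a segment or a triangle, and let $\calS$ be a measurable
set of directed lines meeting $Q$. Count the times at which a ray arrives at $Q$
along a line in $\calS$. The integral of this number over all rays is at most
$\Lambda(\calS)$.
\end{enumerate}
For (I2), note that a directed line determines the point of arrival at $Q$, and
therefore the whole past of the ray. So distinct arrivals use distinct lines.
Moreover, for a fixed sequence of earlier reflections, the line of arrival is the
image of the initial line under a fixed isometry.

\subsection{Counting crossings}

The argument for part (i) is in the spirit of the phase volume comparisons in
\cite{PR1,P17}. It counts crossings of a line in place of travel time.

\begin{proof}[Proof of Theorem \ref{lower}]
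(i) Let $\ell$ be the line containing a mirror of length $a$, and let
$c=\Leb(\ell\cap D)$. For $\gamma\in\calV$, let $\nu(\gamma)$ be the number of
times the ray $\gamma$ passes from one side of $\ell$ to the other. No ray passes
through the mirror. By (I2), the crossings in $D$ contribute at most $4(c-a)$ to
$\int_\calV\nu\,d\Lambda$.

Let $\chi_-(\gamma)$ be the indicator that the straight directed line $\gamma$
crosses $\ell$ before entering $D$, and let $\chi_+(\gamma)$ be the indicator
that it does so after leaving $D$. The ray $\gamma$ has
$\chi_-(\gamma)+\chi_+(\calT_F\gamma)$ crossings outside $D$. By (I1), their
integral equals $\int_\calV(\chi_-+\chi_+)\,d\Lambda=4\pi-4c$. Hence
\[
\int_\calV\nu\,d\Lambda\le4\pi-4a .
\]
A ray which escapes in its initial direction, and is not initially parallel to
$\ell$, must cross $\ell$. So the integral is at least $4\pi-\beta$, and
$4a\le\beta$. The lines meeting this mirror have measure $4a$, which gives the
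second assertion.

(ii) Here $\beta\le\eps$, and the lines meeting $F$ have measure at least
$4\pi-\eps$. So (i) gives $4\pi-\eps\le n\eps$. Rays of total measure at least
$4\pi-\eps$ hit $F$ and recover their direction, so they are reflected at least
twice. By (I2), the integral of the number of reflections is at most $4\Leb(F)$.
Thus $4\Leb(F)\ge2(4\pi-\eps)$.

(iii) It suffices to consider regular rays with a fixed nonempty sequence of
reflections. Let $g$ be the composition of the corresponding symmetries of the
plane. Let $z(t)$ be such a ray, and let $z_0(t)$ be the straight motion which
agrees with it near $t=-\infty$. Then $z(t)=g(z_0(t))$ for large $t$. If $g$ were
the identity, the ray would join $z_0(-t)$ to $z_0(t)$ in time $2t$ for large
$t$. It would then be straight, which it is not. So $g$ is not the identity, and
the directed lines fixed by $g$ form a null set.
\end{proof}

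\section{Staircases}\label{stairs}

The last two constructions use small projections, as does the one in \cite{BK},
but they start from an explicit set. It is dual to the Perron--Schoenberg tree,
in the dyadic form used by Keich \cite{Kei}. Parts (i) and (ii) of Lemma
\ref{stair} are versions of the familiar compression and disjointness properties
of that tree; compare \cite{Fef}.

Let $p,q\in\R^2$ be linearly independent and let $N\ge1$. Put
$v_k=p+(k-1)(q-p)/N$ for $1\le k\le N+1$, so that $v_{N+1}=q$. The
\emph{staircase} $E=E(p,q,N)$ is the Minkowski sum
\[
E=[0,2^{-N}q]+\sum_{k=1}^N\{0,2^{-k}v_k\}.
\]
It is a union of $2^N$ segments parallel to $q$, and it lies in the triangle with
vertices $0,p,q$.

\begin{lemma}\label{stair}
Let $\psi$ be a linear functional on $\R^2$.
\begin{enumerate}[(i)]
\item If $\psi(p)\psi(q)\le0$ then $\Leb(\psi(E))\le4|\psi(p-q)|/N$.
\item If $0<\psi(q)<\psi(p)$ then the $2^N$ segments have disjoint images, so
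$\psi$ is injective on $E$.
\item If $0\le\psi(p)\le\psi(q)$ then $\psi(E)\supset[0,\psi(p)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_k=\psi(v_k)$ and $E_k=[0,2^{-N}q]+\sum_{k<j\le N}\{0,2^{-j}v_j\}$. Then
$E_0=E$ and $E_{k-1}=E_k\cup(E_k+2^{-k}v_k)$.

(i) Let $d=|\psi(p-q)|/N$. There is $k\le N+1$ with $|c_k|\le d$, and then
$|c_j|\le(j-k+1)d$ for $j\ge k$. The diameter of $\psi(E_{k-1})$ is at most
\[
\sum_{j=k}^N2^{-j}|c_j|+2^{-N}|c_{N+1}|
\le2\sum_{j\ge k}2^{-j}(j-k+1)d=2^{3-k}d ,
\]
and $E$ is a union of $2^{k-1}$ translates of $E_{k-1}$.

(ii), (iii) Now all $c_j$ are nonnegative. The convex hull of $\psi(E_k)$ is
$[0,2^{-k}\bar c_k]$, where $\bar c_k$ is a convex combination of
$c_{k+1},\dots,c_{N+1}$. In case (ii) we have $\bar c_k<c_k$ for $k\ge1$, so the
two halves of $E_{k-1}$ have disjoint images. In case (iii) we have
$\bar c_k\ge c_k$, so downward induction shows that every $\psi(E_k)$ is an
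interval. Finally, $\bar c_0\ge c_1=\psi(p)$ in this case.
\end{proof}

Some $\psi$ satisfies (ii), so the segments of $E$ are disjoint and
$\Leb(E)=|q|$. Call a directed line \emph{exceptional} for $E$ if it meets $E$
and is a level line of a nonzero functional as in (i). Integrating (i) over the
directions, we get
\begin{equation}\label{exc}
\Lambda(\text{exceptional lines})\le8\pi|p-q|/N .
\end{equation}

\subsection{Two reflections}

Fix a small $\delta>0$ and a large $M\ge2$. For $a\in(0,1)$ take $q=(1,0)$ and
$p=(1-M,aM)$. Let $\calS'$ be the set of directed lines which meet $E$ and have
slope in $(-a,0)$. Let $\calS''$ be the set of all other directed lines meeting
$E$. Lemma \ref{stair} (ii) applies to $\psi=y+sx$ for $0<s<a$. So each line in
$\calS'$ meets $E$ exactly once, and
\[
\Lambda(\calS')=2\int_0^{\arctan a}\sin\alpha\,d\alpha\ge a^2/2 .
\]
A line in $\calS''$ is either exceptional or has slope in $[-a',-a]$, where
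$a'=aM/(M-1)$. Lines of the second kind have measure at most
$2\int_a^{a'}s\,ds\le6a^2/M$. By \eqref{exc}, we can fix $N=N(a,M)$ so large that
\begin{equation}\label{ratio}
\Lambda(\calS'')\le(14/M)\Lambda(\calS').
\end{equation}

Suppose that $E$ is the only set of mirrors and that a regular ray arrives along
a line in $\calS'$. After the first reflection it has positive slope. If it meets
no other mirror, it escapes along a line in $\calS''$. Otherwise the second
reflection restores its direction. It is then on a line in $\calS'$, which has no
further point in $E$, and it escapes along that line.

A \emph{cell} is an image of $E$, for any $a$, under a similarity. It comes with
the images of the triangle and of the sets $\calS'$ and $\calS''$, and it
satisfies \eqref{ratio}.

\begin{lemma}\label{fill}
Let $\calU\subset\{|r|<1-\delta\}$ be an open set of directed lines, invariant
under reversal of direction, and let $1-\delta/2\le\rho'<\rho''\le1$. There are
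finitely many cells with the following properties.
\begin{enumerate}[(i)]
\item Their triangles are disjoint, have diameters at most $\delta$, and lie in
the annulus $\{\rho'<|z|<\rho''\}$.
\item Their sets $\calS'$ are disjoint subsets of $\calU$, of total measure at
least $\Lambda(\calU)/(80M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact set $\calU_*\subset\calU\cap\{0\le\theta\le\pi\}$ of measure at
least $\Lambda(\calU)/4$. Take a large integer $n$, distinct radii
$\rho_1,\dots,\rho_n\in(\rho',\rho'')$, and then a small $\tau>0$. Put
\[
a=\tan(\pi/n),\qquad\varphi_j=j\pi/n,\qquad d=10aM\tau .
\]
For $1\le j\le n$ and integers $k$ with $|kd|<1-\delta$, let $z_{jk}$ be the point
where the directed line $(\varphi_j,kd)$ leaves the disc $\{|z|\le\rho_j\}$.
Consider the cells $z_{jk}+\tau e^{i\varphi_j}E$.

Modulo $\pi$, the lines in $\calS'_{jk}$ have directions in
$(\varphi_{j-1},\varphi_j)$. Any line with such a direction which meets the
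triangle of this cell passes within $2aM\tau$ of $z_{jk}$. For $k\ne k'$, the
vector $z_{jk}-z_{jk'}$ has a component of size $b=|k-k'|d$ orthogonal to
$e^{i\varphi_j}$. Its component along $e^{i\varphi_j}$ has size at most
$C(\delta)b$, because $|kd|,|k'd|\le\rho_j-\delta/2$. For large $n$, its
component orthogonal to any direction in $(\varphi_{j-1},\varphi_j)$ therefore
has size at least $b/2>4aM\tau$. So no line with such a direction meets both
triangles. Thus cells with the same $j$ have disjoint triangles and disjoint sets
$\calS'$. For different $j$, the sets $\calS'$ have different directions, and the
triangles lie close to different circles. Hence (i) holds for small $\tau$.

Keep only the cells for which the rectangle
$[\varphi_{j-1},\varphi_j]\times[kd,(k+1)d]$ meets $\calU_*$. Up to reversal, the
lines in $\calS'_{jk}$ have coordinates within $O(1/n)+O(d)$ of this rectangle.
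So they belong to $\calU$ if $n$ is large and $\tau$ is small. These rectangles
cover $\calU_*$ and have area at most $ad$, and each cell has
$\Lambda(\calS')\ge\tau a^2/2$. The total is at least
\[
\frac{\Lambda(\calU)}{4ad}\cdot\frac{\tau a^2}2=\frac{\Lambda(\calU)}{80M}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We apply Lemma \ref{fill} repeatedly, using disjoint annuli. At each step,
$\calU$ is the set of lines with $|r|<1-\delta$ which miss all mirrors placed so
far. Each step multiplies its measure by at most $1-1/(80M)$. We stop when
$\Lambda(\calU)\le\delta$, and let $F$ be the union of all the cells $E_i$.

The triangles are disjoint. So are the sets $\calS'_i$, because lines used at a
later step miss the earlier cells. Let $\calZ=\bigcup_i\calS''_i$. By
\eqref{ratio},
\[
\Lambda(\calZ)\le\sum_i\Lambda(\calS''_i)\le56\pi/M .
\]
A line in $\calS'_i\setminus\calZ$ meets no cell other than $E_i$. The sets
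$\calS'_i\setminus\calZ$ cover $\calV$ up to measure
$4\pi\delta+\delta+56\pi/M$.

From $\calS'_i\setminus\calZ$ remove the rays which are not regular for $E_i$,
and those which $\calT_{E_i}$ maps into $\calS''_i$ or into
$\calS'_i\cap\calZ$. By (I1), the total measure removed is at most $112\pi/M$.
Consider a remaining ray, moving in the presence of $E_i$ alone. It is reflected
exactly twice. Its first and last legs lie on lines in $\calS'_i\setminus\calZ$,
and its middle leg lies in the triangle of $E_i$. So it meets no other cell, and
it has the same trajectory in the presence of $F$. It escapes in its initial
direction, with a shift of at most $\delta$. It remains to take $\delta$ small
and $M$ large.
\end{proof}

\subsection{Bounded length}

\begin{proof}[Proof of Theorem \ref{short}]
Let $\delta>0$ be small. Put $\rho_j=(1-\delta)2^{-j}$ for $0\le j\le j_*$, where
$\rho_{j_*}<\delta$. Inscribe a regular $K$-gon in each circle $\{|z|=\rho_j\}$,
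and shorten each of its sides by $\rho_j/K^2$ at both ends. Write a shortened
side as $[z,z+p]$, oriented counterclockwise. Let $q$ be its outer normal of
length $2|p|$, and place the staircase $z+E(p,q,N)$ there. For large $K$, the
triangles of these staircases are disjoint and lie in $D$. The union $F$ of the
staircases has length at most $2\sum_j2\pi\rho_j<8\pi$.

We first examine the shadow. A line with $\rho_j/2\le|r|<\rho_j$ crosses the
$j$-th circle at an angle in $(0,\pi/3]$. At one of the two crossings, its
outward direction is tilted clockwise. We have $\pi/3<\arctan2$. So, for large
$K$, the line crosses a side of the $j$-th polygon in the direction $q-tp$ with
$t>1$. A functional $\psi$ vanishing on this vector satisfies
$\psi(q)=t\psi(p)$. By Lemma \ref{stair} (iii), the line meets the staircase if
it meets the shortened side. The removed pieces of the sides have total length
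$O(1/K)$. By dominated convergence, the lines in $\calV$ which miss $F$ have
measure at most $8\pi\delta+o(1)$ as $K\to\infty$, uniformly in $N$.

Next we examine the directions. Inside one triangle, a ray alternates between two
directions which are symmetric with respect to $q$. Since $p\perp q$, one of the
two is of the type covered by Lemma \ref{stair} (i). If the ray leaves the
triangle in a new direction, then both the entry line and the exit line meet the
staircase, so one of them is exceptional. By \eqref{exc} and (I1), the entry
lines for which this happens have measure at most $16\pi|p-q|/N$. By (I2), the
rays to which it happens in some triangle have measure $O(1/N)$.

Almost every other ray escapes in its initial direction. Its shift is at most the
sum of the diameters of the triangles that it visits, counted with multiplicity.
By (I2), the integral of this sum over all rays is $O(\sum|p|^2)=O(1/K)$, where
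the last sum is over all shortened sides. So the shift exceeds $\eps$ only on a
set of measure $O(1/(K\eps))$. We take $\delta$ small, and then $K$ and $N$
large, to make $F$ $\eps$-invisible.
\end{proof}

\end{document}
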